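\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\GMF}[2]{Z\!\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\bf Generalised Moonshine from the Replication Formulae\\ for the Moonshine Module}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof that the orbifold trace function of any commuting pair of Monster elements is a constant or a hauptmodul, together with a formula for its fixing group. The inputs are Monstrous Moonshine and the modular invariance of abelian orbifolds. A positivity argument carries the replication formulae for Thompson series over to the cusps of the trace function, and an induction shows that it has the same expansion at all of its poles. From the formula we recover the explicit groups, and the constraints on Monster classes, found by Ivanov and Tuite for rational functions associated with the Baby Monster, Fischer, Harada-Norton and Held groups. We use no uniqueness conjecture, no character tables of centralisers and no Lie algebras for twisted sectors.
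\end{abstract}

\section{Introduction}

Each element $x$ of the Monster ${\bf M}$ has a graded trace $T_x$ on the Moonshine Module $V^\natural$ \cite{FLM}, called its Thompson series. Conway and Norton \cite{CN} predicted, and Borcherds \cite{B} proved, that these series are hauptmoduls and obey the replication formulae. For commuting $g,h\in{\bf M}$, the graded trace of $h$ on the $g$-twisted sector is called a Generalised Moonshine Function (GMF). Norton \cite{N1} conjectured that every non-constant GMF is again a hauptmodul.

Ivanov and Tuite \cite{IT}, building on \cite{T1,T2}, treated the rational GMFs with $g$ Fricke of order $p=2,3,5,7$ and $h$ of order $pk$, where $k$ is $1$ or a prime. They found the fixing groups and showed that certain patterns of Monster classes cannot occur in $\langle g,h\rangle$. Their argument assumes the uniqueness of $V^\natural$ and the consistency of iterated orbifoldings. It draws on character tables and finds the residues of the poles one pattern at a time. The statements about cyclic orbifolds for which uniqueness was needed have since been proved \cite{PPV,C4}; see also \cite{V}.

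H\"ohn \cite{H} settled the conjecture for $g=2+$, and Carnahan \cite{C1,C2,C3} then proved it in general. This is the only complete proof known to us. For each Fricke element it builds one Borcherds-Kac-Moody algebra from twisted sectors by string quantisation, and a second from an automorphic product. It identifies the two, derives a twisted denominator identity, and applies a genus zero criterion to the resulting Hecke relations.

We show that these steps can be replaced by two elementary observations.
\begin{enumerate}
\item At any cusp, a Hecke transform of a GMF is a graded trace on a space which depends only on the cyclic group twisting that cusp. The graded \emph{dimension} of this space is given by the ordinary replication formula. A trace on a zero space vanishes, so the principal part and constant term of the transform are known at each pole of the GMF.
\item This information forces the GMF to have the same expansion at each of its poles. All poles are therefore equivalent under the fixing group.
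\end{enumerate}
Monstrous Moonshine is taken as known, as it is in \cite{IT}. Several of our tools come from earlier work. The study of poles through twisted vacua goes back to \cite{N1,T1}, and the use of Faber polynomials in replication to \cite{N2}. The equivariant Hecke operators are those of Ganter \cite{G} and Carnahan \cite{C1}. That they act on GMFs as monic polynomials was proved by Lie algebra methods in \cite{C3,C4}, and the spaces in the first observation correspond to the root spaces used there. To our knowledge the direct deduction from the replication formulae is new.

Section 2 states the results that we quote and fixes the phases of the trace functions. Section 3 proves the genus zero property and the formula for the fixing group, for all commuting pairs. Section 4 evaluates the formula in the cases of \cite{IT}, where it becomes a question about small finite groups. Modular group notation is collected in Appendix A.

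\section{Thompson Series and Abelian Orbifolds}

\subsection{Monstrous Moonshine}

Write $e(t)=\exp(2\pi it)$, $q=e(\tau)$ and $T_x(\tau)=\Tr_{V^\natural}\,xq^{L_0-1}$, and let $o(x)$ be the order of $x$. The $m$th Faber polynomial of a series $F=u^{-1}+\sum_{n\ge1}c_nu^n$ is the unique monic polynomial $P_m$ of degree $m$ with $P_m(F)=u^{-m}+O(u)$. We quote the following from \cite{CN,B}.

\begin{description}
\item[(M1)] $T_x=q^{-1}+O(q)$ has integer coefficients, so it depends only on $\langle x\rangle$. It is $\Gamma_0(N)$ invariant, where the level $N=N(x)$ is a multiple of $o(x)$. Either $T_x(-1/\tau)=\pm T_x(\tau/N)$, and $x$ is called \emph{Fricke}, or $T_x(-1/\tau)$ is bounded as $\tau\to i\infty$. The identity is Fricke of level $1$.
\item[(M2)] If $P_{x,m}$ is the $m$th Faber polynomial of $T_x$, then
\[
\sum_{ad=m}\ \sum_{b=0}^{d-1}T_{x^a}\Big(\frac{a\tau+b}{d}\Big)=P_{x,m}(T_x(\tau)).
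\]
\item[(M3)] Call $x$ \emph{normal} if $N(x)=o(x)$ and \emph{anomalous} otherwise. For normal $x$, $T_x$ is a hauptmodul for a group generated by $\Gamma_0(N)$ and some of its Atkin-Lehner involutions.
\end{description}
Property (M3) is used only for the explicit tables of Section 4.

\subsection{Twisted Sectors}

By \cite{DLM} there is a unique irreducible $x$-twisted module $V_x$ for $V^\natural$, with $V_1=V^\natural$. Each $y$ commuting with $x$ has a \emph{lift}, unique up to a scalar. This is an invertible operator on $V_x$ which conjugates $Y(v,z)$ to $Y(yv,z)$ for all $v\in V^\natural$. As in \cite{IT}, our convention is that $e(-L_0)$ is a lift of $x$. We also quote from \cite{DLM}:

\begin{description}
\item[(O)] For $x\in{\bf M}$ and $\gamma=\mat abcd\in SL(2,\Z)$, the graded trace of a lift of $x^a$ on $V_{x^c}$, evaluated at $\gamma\tau$, is a non-zero multiple of $T_x(\tau)$.
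\end{description}
Thus the character of $V_x$ is proportional to $T_x(-1/\tau)$. By (M1) the weights of $V_x$ are positive for $x\ne1$, and they lie in $\frac1{o(x)}\Z$ for $x$ normal.

Fix commuting $g,h\in{\bf M}$ and put $A=\langle g,h\rangle$. For $\lambda=(c,d)\in\Z^2$ write $x_\lambda=h^cg^d$. The next lemma assembles standard orbifold theory in the form that we need.

\begin{lem}\label{fusion}
The irreducible modules $W_\alpha$ of the $A$-fixed subalgebra of $V^\natural$ are labelled by a finite abelian group $D$. The weight modulo $1$ is a quadratic form $Q$ on $D$ with non-degenerate bilinear form $B$, and the characters $\chi_\alpha=\Tr_{W_\alpha}q^{L_0-1}$ obey
\begin{equation}\label{weil}
\chi_\alpha(\tau+1)=e(Q(\alpha))\chi_\alpha(\tau),\qquad
\chi_\alpha(-1/\tau)=\frac1{|A|}\sum_{\delta\in D}e(-B(\alpha,\delta))\chi_\delta(\tau).
\end{equation}
There is a surjective homomorphism $\pi:D\to A$ whose kernel $H$ has $Q|_H=0$ and $H=H^\perp$, such that $V_x=\bigoplus_{\pi\alpha=x}W_\alpha$. For $\delta\in D$, the operator on $V_x$ acting as $e(-B(\delta,\alpha))$ on $W_\alpha$ is a lift of $\pi\delta$, and it equals $\pi\delta$ when $x=1$.
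\end{lem}

\textbf{Proof.} We first check that the lifts of $A$ commute on $V_x$ for $x\in A$. A suitable basis of $\Z^2$ gives generators $y,y'$ of $A$ with $x=y^c$. The lift of $y'$ conjugates the lift of $y$ to a scalar multiple of itself. By (O) the latter lift has non-zero graded trace, so the scalar is $1$.

The fixed subalgebra is rational and $C_2$-cofinite \cite{CM}. Since the twisted weights are positive, \cite[Sections 3, 4]{DRX} applies. It shows that the irreducible modules are the $|A|^2$ pairwise inequivalent joint eigenspaces of the lifts on the $V_x$, and that the squares of their quantum dimensions sum to $|A|^2$. A quantum dimension is at least $1$, with equality just for simple currents \cite{DJX}. So all these modules are simple currents, and \cite[Section 3]{EMS} gives $D$, $Q$, $B$ and (\ref{weil}).

The eigenspaces of $A$ in $V^\natural$ form a subgroup $H\subset D$, which we identify with the character group of $A$. Since $Q|_H=0$ and $|H|^2=|D|$, we have $H=H^\perp$. For $\eta\in H$ and $v\in W_\eta$, the modes of $Y(v,z)$ map $W_\alpha\subset V_x$ to $W_{\alpha+\eta}$. Conjugating by the lift $e(-L_0)$ of $x$ gives
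\begin{equation}\label{eta}
\eta(x)=e\big(Q(\alpha)-Q(\alpha+\eta)\big)=e(-B(\alpha,\eta)).
\end{equation}
Hence $\pi:\alpha\mapsto x$ is a homomorphism with kernel $H$. The operator $e(-B(\delta,\cdot))$ conjugates $Y(v,z)$ to $\eta(\pi\delta)Y(v,z)$, which proves the last statement. \qed

\subsection{Coherent Lifts}

Suppose that for each $\lambda\in\Z^2$ we have a representation $R_\lambda$ of $\Z^2$ on $V_{x_\lambda}$ in which $R_\lambda(\mu)$ is a lift of $x_\mu$. If $X$ is the matrix with rows $\mu,\lambda$, put
\[
Z_X(\tau)=Z(\mu,\lambda;\tau)=\Tr_{V_{x_\lambda}}R_\lambda(\mu)\,q^{L_0-1}.
\]
We call the lifts \emph{coherent} if $R_\lambda(\mu)$ depends only on $\mu,\lambda$ modulo some positive integer, $R_0(\mu)=x_\mu$, $R_\lambda(\lambda)=e(-L_0)$, and
\begin{equation}\label{cov}
Z_{\gamma X}(\gamma\tau)=Z_X(\tau)\qquad(\gamma\in SL(2,\Z)).
\end{equation}
We call coherent lifts \emph{anomaly free} if $R_\lambda(\mu)$ depends only on $x_\mu$ and $x_\lambda$. In that case we write $\GMF{x_\mu}{x_\lambda}$ for $Z(\mu,\lambda)$. The existence of anomaly free lifts for normal classes is assumed in \cite{IT}.

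\begin{lem}\label{coherent}
Coherent lifts always exist. They can be chosen anomaly free if $A=\langle g\rangle\times\langle h\rangle$, $o(g)$ divides $o(h)$ and every element of $A$ is normal.
\end{lem}

\textbf{Proof.} Choose a homomorphism $\rho:\Z^2\to D$ with $\pi\rho\lambda=x_\lambda$. Choose a rational symmetric bilinear form $\beta$ on $\Z^2$ with $\frac12\beta(\lambda,\lambda)\equiv Q(\rho\lambda)$ mod $1$. Let $R_\lambda(\mu)$ act on $W_\alpha$, for $\alpha\in\rho\lambda+H$, as
\[
e\big(\tfrac12\beta(\mu,\lambda)-B(\rho\mu,\alpha)\big).
\]
Periodicity and $R_0(\mu)=x_\mu$ are clear. Expanding $Q(\alpha-\rho\lambda)=0$ gives $R_\lambda(\lambda)=e(-L_0)$, and hence (\ref{cov}) for $\tau\mapsto\tau+1$. Next apply (\ref{weil}) and sum over $\alpha\in\rho\lambda+H$. Since $H=H^\perp$, only $\delta\in-\rho\mu+H$ contributes, and
\[
Z(\mu,\lambda;-1/\tau)=e\big(\tfrac12\beta(\mu,\lambda)\big)\sum_{\delta\in-\rho\mu+H}e\big(-B(\rho\mu+\delta,\rho\lambda)\big)\chi_\delta(\tau)=Z(\lambda,-\mu;\tau).
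\]
This is (\ref{cov}) for the other generator of $SL(2,\Z)$.

Under the extra hypotheses, normality and (\ref{eta}) allow us to choose $\hat g,\hat h\in D$ above $g,h$ with $Q(\hat g)=Q(\hat h)=0$. Then $B(\hat g,\hat h)=Q(\hat g+\hat h)\in\frac1{o(h)}\Z$. Adding to $\hat g$ a suitable $\eta\in H$ with $\eta(g)=1$ makes $B(\hat g,\hat h)=0$. Take $\rho(c,d)=c\hat h+d\hat g$ and $\beta=0$. The image of $\rho$ is isotropic, so it has order at most $|A|$, and it maps onto $A$. Thus $\rho$ factors through $A$. \qed

\section{Generalised Moonshine}

Fix coherent lifts. The GMF of the pair $g,h$ is $f=Z_I$, where $I$ is the identity matrix. Any other lift of $h$ gives a scalar multiple of $f$.

\subsection{Hecke Transforms at a Cusp}

For $m\ge1$ define
\begin{equation}\label{hecke}
Z^{(m)}_X(\tau)=\sum_KZ_{KX}(K\tau)=\sum_{ad=m}\ \sum_{b=0}^{d-1}Z\Big(a\mu+b\lambda,\,d\lambda;\,\frac{a\tau+b}{d}\Big),
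\end{equation}
where $K$ runs over the integer matrices of determinant $m$ modulo left multiplication by $SL(2,\Z)$. The terms are well defined by (\ref{cov}). Right multiplication by $\gamma\in SL(2,\Z)$ permutes the cosets, so $Z^{(m)}$ also satisfies (\ref{cov}). Note that $Z^{(1)}=Z$.

\begin{lem}\label{key}
Let $\mu,\lambda\in\Z^2$ and $x=x_\lambda$.
\begin{description}
\item[(a)] If $x$ is non-Fricke, then every $Z^{(m)}(\mu,\lambda;\tau)$ is bounded as $\tau\to i\infty$.
\item[(b)] If $x$ is Fricke of level $N$, then the lowest weight space of $V_x$ (the vacuum) is one-dimensional. Let $R_\lambda(\mu)$ act on it as $\phi$, and put $u=\phi^{-1}q^{1/N}$. Then for certain constants $c_n$, as $\tau\to i\infty$,
\[
Z(\mu,\lambda;\tau)=u^{-1}+\sum_{n\ge1}c_nu^n,\qquad Z^{(m)}(\mu,\lambda;\tau)=u^{-m}+o(1).
\]
\end{description}
\end{lem}

\textbf{Proof.} On $V_{x^d}$ consider $\Theta=R_{d\lambda}(\lambda)\,e((L_0-1)/d)$. We have $\Theta^d=R_{d\lambda}(d\lambda)e(L_0)=1$. The general term of (\ref{hecke}) is the trace of $R_{d\lambda}(\mu)^a\,\Theta^b\,q^{a(L_0-1)/d}$. Summing over $b$ gives
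\begin{equation}\label{trace}
Z^{(m)}(\mu,\lambda;\tau)=\sum_{ad=m}d\;\Tr_{E_d}\,R_{d\lambda}(\mu)^a\,q^{a(L_0-1)/d},
\end{equation}
where $E_d$ is the fixed space of $\Theta$. Here $E_1=V_x$, and \emph{the spaces $E_d$ do not depend on $\mu$}.

Now set $\mu=0$. The traces in (\ref{trace}) become graded dimensions, so there is no cancellation between them. On the other hand, (\ref{cov}) and (M2) give
\begin{equation}\label{dims}
Z^{(m)}(0,\lambda;\tau)=Z^{(m)}(\lambda,0;-1/\tau)=P_{x,m}\big(T_x(-1/\tau)\big).
\end{equation}
If $x$ is non-Fricke, this is bounded. Hence no $E_d$ contains a state with $L_0<1$, and (a) follows from (\ref{trace}).

If $x$ is Fricke, the case $m=1$ shows that the sign in (M1) is positive and that $V_x$ has character $T_x(\tau/N)$. This gives the first two claims of (b). Moreover (\ref{dims}) equals $q^{-m/N}+O(q^{1/N})$. The vacuum of $E_1$ accounts for the leading term, so all other states of all the $E_d$ have $L_0>1$. For general $\mu$, (\ref{trace}) is therefore $\phi^mq^{-m/N}+o(1)$. \qed

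\subsection{The Genus Zero Property}

Let $\cM$ be the set of matrices
\begin{equation}\label{Mdef}
M=\begin{pmatrix}1&-s\\0&N\end{pmatrix}\gamma,\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\Z),
\end{equation}
for which $x=h^cg^d$ is Fricke of level $N$, and $s$ is any rational number such that $R_{(c,d)}(a,b)$ acts on the vacuum of $V_x$ as $e(s/N)$. We regard these matrices as M\"obius transformations. The set $\cM$ is stable under $M\mapsto TM$, where $T\tau=\tau+1$.

\begin{thm}\label{main}
Let $g,h\in{\bf M}$ commute. If $\cM$ is empty, the GMF $f$ is constant. Otherwise, for any $M_0\in\cM$, the fixing group of $f$ in $PSL(2,{\bf R})$ is
\[
\Gamma_{h,g}=M_0^{-1}\cM .
\]
This group has genus zero and contains a principal congruence subgroup, and $f$ is a hauptmodul for it.
\end{thm}

\textbf{Proof.} Put $f_m=Z^{(m)}_I$, so that $f_1=f$. These functions are holomorphic on the upper half plane. By (\ref{cov}) we have $f_m(\tau)=Z^{(m)}_\gamma(\gamma\tau)$, so they are invariant under a principal congruence subgroup, and Lemma \ref{key} describes them at each cusp $\gamma^{-1}\infty$. If $h^cg^d$ is non-Fricke, they are all bounded there. In particular $f$ is constant if $\cM$ is empty. Every other cusp is $M^{-1}\infty$ for some $M\in\cM$, and there, with $u=e(M\tau)$,
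\begin{equation}\label{local}
f=F_M(u)=u^{-1}+\sum_{n\ge1}c_n(M)u^n,\qquad f_m=u^{-m}+o(1).
\end{equation}

We claim that $F_M$ does not depend on $M$. Let $F=F_{M_0}$, with Faber polynomials $P_m$. Suppose for some $m\ge2$ that, for all $M\in\cM$,
\[
F_M=F+\delta_Mu^{m-1}+O(u^m)
\]
with constants $\delta_M$. This is true for $m=2$. Taylor expansion gives $P_m(F_M)=u^{-m}+m\delta_M+O(u)$. So $P_m(f)-f_m$ is bounded at every cusp, and is therefore constant. Its value at $M^{-1}\infty$ is $m\delta_M$, and $\delta_{M_0}=0$. Hence all $\delta_M$ vanish, and the claim follows by induction. We have also shown that
\begin{equation}\label{monic}
f_m=P_m(f).
\end{equation}

Thus $f(\tau)=F(e(M\tau))$ for every $M\in\cM$. It follows that each $M_0^{-1}M$ fixes $f$, and this element carries the pole $M^{-1}\infty$ to $M_0^{-1}\infty$. So the poles of $f$ form a single orbit of $\Gamma_{h,g}$.

The group $\Gamma_{h,g}$ is discrete because $f$ is not constant. It therefore contains the congruence subgroup with finite index and has the same cusps. If $\sigma\in\Gamma_{h,g}$ fixes $M_0^{-1}\infty$, then $M_0\sigma M_0^{-1}$ is an affine map preserving $F(q)=q^{-1}+O(q)$, and so it is a power of $T$. This has two consequences. First, $\Gamma_{h,g}=M_0^{-1}\cM$. Secondly, $e(M_0\tau)$ is a local coordinate at $M_0^{-1}\infty$ on the compactified quotient by $\Gamma_{h,g}$. On that compact Riemann surface $f$ has exactly one pole, which is simple, so $f$ is an isomorphism onto the sphere. \qed

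\section{Fixing Groups of Rational GMFs for $g=p+$}

Theorem \ref{main} already gives the genus zero property in all the cases of \cite{IT}. We now turn its formula into their explicit lists.

Let $g=p+$ be the normal Fricke class of order $p=2,3,5$ or $7$, and let $o(h)=pk$ with $k=1$ or $k$ prime. If $A$ is cyclic, (O) shows that $f$ is a multiple of a modular transform of a Thompson series. Until Section 4.5 we therefore work in the setting of \cite[Theorems 4.3--4.5]{IT}. That is, $A=\langle g\rangle\times\langle h\rangle$, all its elements are normal, the lifts are anomaly free and $f=\GMF hg$ has rational coefficients.

\subsection{The General Form of the Group}

For Fricke $x\in A$, the group $A$ acts on the vacuum of $V_x$ by a character $\phi_x$, with $\phi_x(x)=e(1/o(x))$. For $t$ prime to $pk$, let $\theta_t$ be the automorphism $g\mapsto g$, $h\mapsto h^t$ of $A$.

\begin{lem}\label{phases}
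Let $x=x_\lambda$ be Fricke, with $\lambda$ primitive. Then:
\begin{description}
\item[(a)] $\theta_tx$ is Fricke and $\phi_{\theta_tx}\circ\theta_t=\phi_x$.
\item[(b)] $\phi_x^{\,o(x)}=1$.
\end{description}
\end{lem}

\textbf{Proof.} (a) The coefficients of $\GMF{h^t}g$ are Galois conjugates of those of $\GMF hg$, so these functions are equal. Complete $\lambda$ to a matrix of $SL(2,\Z)$ with first row $\mu$. Then (\ref{cov}) gives $\GMF{\theta_tx_\mu}{\theta_tx}=\GMF{x_\mu}{x}$. Comparing leading terms shows that $\theta_tx$ is Fricke and that the two characters agree on $x_\mu$. They also agree on $x$, and $x,x_\mu$ generate $A$.

(b) The order of $x$ is $p$ or $pk$. The claim is trivial for order $pk$, so let $o(x)=p<pk$. We must show that $\phi_x(h^p)=1$. If $k=p$, then $\theta_{1+p}$ fixes $x$, and (a) gives $\phi_x(h^{1+p})=\phi_x(h)$.

If $k\ne p$, we use an argument from \cite[Theorem 3.3]{IT}. Choose $z\in A$ with $z^k=x$ and $z^p=h^p$, and choose $\gamma=\mat pbkd\in SL(2,\Z)$. Then
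\[
T_z(\tau)=\GMF{h^p}x(\gamma\tau)=\phi_x(h^p)\,e(-W_p\tau)+\cdots,
\]
where $W_p\tau=(\gamma\tau)/p$ is an Atkin-Lehner involution of $\Gamma_0(pk)$. So $T_z$ has a pole at $W_p^{-1}\infty$. By (M3), $W_p$ fixes $T_z$, and hence $\phi_x(h^p)=1$. \qed

\medskip
The leading coefficient $\phi_g(h)$ of $f$ is thus a rational $p$th root of unity. For $p=2$ we replace $h$ by $gh$ if necessary. We then have $\phi_g(h)=1$ in all cases. Write $\Gamma=\Gamma_{h,g}$.

\begin{thm}\label{formula}
The group $\Gamma$ consists of the transformations
\begin{equation}\label{Gamma}
\begin{pmatrix}a&b\\rc&rd\end{pmatrix},\quad ad-bc=1,\quad x=h^cg^d\ \text{Fricke},\quad r=\frac{o(x)}p,\quad\phi_x(h^ag^b)=1,
\end{equation}
and every primitive $(c,d)$ with $h^cg^d$ Fricke occurs. Furthermore:
\begin{description}
\item[(i)] $\Gamma_0^0(pk,p)\subseteq\Gamma\subseteq\Gamma_0(k)+$, and $T^j\in\Gamma$ only if $p$ divides $j$.
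\item[(ii)] For $t$ prime to $pk$, the conditions in (\ref{Gamma}) are preserved when $(a,b,c,d)$ is replaced by any quadruple of determinant $1$ congruent to $(a,t^{-1}b,tc,d)$ mod $pk$.
\end{description}
\end{thm}

\textbf{Proof.} Take $M_0=\mat100p$ in Theorem \ref{main}. By Lemma \ref{phases}(b) the numbers $s$ in (\ref{Mdef}) are integers. Replacing $(a,b)$ by $(a-sc,b-sd)$ gives (\ref{Gamma}). Part (ii) is Lemma \ref{phases}(a).

If $r=1$, then $k$ divides $c$ and the matrix lies in $\Gamma_0(k)$. If $r=k>1$, then $\ker\phi_x$ has order $p$, so $k$ divides $a$ and the matrix lies in the coset $W_k$. For a matrix of $\Gamma_0^0(pk,p)$ we have $x=g^d$, which is Fricke, and we need $\phi_{g^d}(h)=1$. For $p=2$ this is our normalisation. For odd $p$ it holds because $\phi_{g^d}(h)$ is a $p$th root of unity equal to its own inverse, by Lemma \ref{phases} with $t=-1$. Finally $\phi_g(hg^j)=e(j/p)$, which gives the statement about $T^j$. \qed

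\medskip
The tables below specify $\Gamma$ by congruences. Their last column gives the name used in \cite{IT} for the conjugate group $\tilde\Gamma$ which fixes $f(p\tau)$, and the case labels are also those of \cite{IT}. The tables list the possible groups. As in \cite{IT}, it is not claimed that each row is realised for every $p$ and $k$.

\subsection{Case A: $k=1$}

The argument here applies whenever $k\ne p$, and we give it in that generality. Reduction mod $p$ maps $\Gamma_0(k)+$ to $PGL(2,\F_p)$. By Theorem \ref{formula}(i), $\Gamma\cap\Gamma_0(k)$ is the full preimage in $\Gamma_0(k)$ of a subgroup $G\subseteq PSL(2,\F_p)$.

Let $\Delta$, $\Delta^*$ and $L$ be the diagonal, monomial and lower triangular subgroups of $PSL(2,\F_p)$. For $p=2,3,5$ let $E$ be the unique subgroup of index $p$ containing $\Delta$, namely $\Z_3\subset S_3$, $\Z_2^2\subset A_4$ or $A_4\subset A_5$.

\begin{thm}\label{caseA}
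For $k\ne p$, the group $G$ is determined by which of $h^k,gh^k$ are Fricke, as in Table 1. For $k=1$ this determines $\Gamma$. The last row is impossible for $p=7$.
\end{thm}

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
Case & Fricke besides $g$ & $G$ & $\tilde\Gamma$ for $k=1$\\\hline
I.A & none & $\Delta$ & $p^2-$\\
II.A & $h^k$ & $\Delta^*$ & $p^2+$\\
III.A & $gh^k$ & $L$ & $p-$\\
IV.A & $h^k,\ gh^k$ & $E$ & $2|2-,\ 3|3-,\ 5\|5+$\\\hline
\end{tabular}

\smallskip Table 1.
\end{center}

\textbf{Proof.} To a primitive $\lambda=(c,d)$ attach the point $-d/c\in{\bf P}^1(\F_p)$. This point and the order of $x_\lambda$ determine $\langle x_\lambda\rangle$, and the matrix (\ref{Gamma}) sends the point to $\infty$. Hence the Fricke $x_\lambda$ of order $p$ are exactly those whose point lies in the orbit $O=G\infty$. The elements $g,h^k,gh^k$ correspond to $\infty$, $0$ and a point of $\F_p^*$.

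By Theorem \ref{formula}(ii), $G$ is normalised by all diagonal matrices, so $O$ is stable under scaling by $\F_p^*$. By (i), the stabiliser of $\infty$ in $G$ is $\Delta$, so $|G|=|O||\Delta|$. There are four possibilities.
\begin{itemize}
\item If $O=\{\infty\}$, then $G=\Delta$.
\item If $O=\{\infty,0\}$, then $G\subseteq\Delta^*$, with equality by counting.
\item If $O={\bf P}^1(\F_p)\setminus\{0\}$, then $G$ fixes $0$, and $G=L$ by counting.
\item If $O={\bf P}^1(\F_p)$, then $G$ has index $p$, so $G=E$ for $p\le5$.
\end{itemize}
The subgroups of index $7$ in $PSL(2,\F_7)$ form two conjugacy classes, which are interchanged by $PGL(2,\F_7)$ \cite{Di}. None of them is normalised by all diagonal matrices, so the last possibility fails for $p=7$. \qed

\subsection{Case B: $k=p$}

As in \cite[Theorem 4.4]{IT} we take $p=2,3$. (For $p=5,7$ it is noted there that no rational GMF arises. Theorem \ref{formula} holds in any case.) The map
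\[
\kappa:\Gamma_0(p)\to\F_p^2,\qquad\mat ab{pc}d\mapsto(ab,ac),
\]
is a surjective homomorphism with kernel $\Gamma_0^0(p^2,p)$. Therefore $\Gamma$ is generated by $\kappa^{-1}(\ell)$, for some subspace $\ell$, and possibly one element $w$ of the coset $W_p$. Put $W=\mat0{-1}p0$. Conjugation by $W$ acts on $\F_p^2$ by $(b,c)\mapsto(-c,-b)$.

\begin{thm}\label{caseB}
For $k=p=2,3$, the Fricke elements among $h,gh,gh^p$ and the group $\Gamma$ are given by a row of Table 2. No other pattern occurs. In particular IV.B, V.B and VI.B of \cite{IT} are impossible, as is VII.B for $p=3$.
\end{thm}

\begin{center}
\begin{tabular}{|l|l|l|l|l|}\hline
Case & Fricke besides $g$ & $\ell$ & $w$ & $\tilde\Gamma$\\\hline
I.B & none & $0$ & none & $p^3-$\\
II.B & $h$ & $0$ & $W$ & $p^3+$\\
VII.B & $gh$ \ ($p=2$) & $0$ & $TWT$ & $8\frac12+$\\
III.B & $gh^p$ & $\langle(0,1)\rangle$ or $\langle(-1,1)\rangle$ & none & $p^2-$ or $p^2|p-$\\
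VIII.B & all \ ($p=2$) & $\langle(1,1)\rangle$ & $W$ or $TW$ & $4|2+$ or $4|2+2'$\\
VIII.B & all \ ($p=3$) & $\langle(1,1)\rangle$ or $\langle(-1,1)\rangle$ & $W$ & $9|3+$ or $9\|3+$\\\hline
\end{tabular}

\smallskip Table 2.
\end{center}

\textbf{Proof.} Since $T\notin\Gamma$, either $\ell=0$ or $\ell=\langle(n,1)\rangle$ for some $n$. By Theorem \ref{formula}, the second case occurs exactly when $gh^p$ is Fricke.

Modulo $\ker\kappa$, the elements of $W_p$ are
\[
w_{ij}=T^iWT^j=\mat{pi}{pij-1}{p}{pj},\qquad i,j\in\F_p,
\]
and $\Gamma$ contains either none or $|\ell|$ of them. By (\ref{Gamma}), $w_{ij}\in\Gamma$ means that $hg^j$ is Fricke and $\phi_{hg^j}(h^{pi}g^{-1})=1$. So each Fricke $hg^j$ gives exactly one $i$. By Theorem \ref{formula}(ii) with $t=-1$, the set of these pairs is stable under $(i,j)\mapsto(-i,-j)$.

Suppose first that some $w_{ij}$ lies in $\Gamma$. If $\ell=0$, it is the only one, so $(i,j)=(0,0)$ or $p=2$. Also $\kappa(w_{ij}^2)=(i+j)(1,-1)$ must vanish. This gives II.B and VII.B. If $\ell\ne0$, then every $j$ occurs. Since $w_{ij}$ normalises $\kappa^{-1}(\ell)$, we have $n=\pm1$. For $j=0$ and $p=3$ the symmetry forces $i=0$. This gives VIII.B.

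If no $w_{ij}$ lies in $\Gamma$, we have I.B or III.B, and it remains to exclude $p=3$, $n=1$. The stabilisers of the two cusps and the elliptic point of $\Gamma_0(3)$ have generators with $\kappa=(1,0)$, $(0,1)$ and $(-1,1)$. None of these lies in $\langle(1,1)\rangle$. So $\Gamma$ would define a cyclic triple cover of the sphere with three branch points. This has genus one, contrary to Theorem \ref{main}. \qed

\subsection{Case C: $k$ prime, $k\ne p$}

We keep the notation of Case A. The set $\Gamma\cap W_k$ is either empty or the full preimage in $W_k$ of a coset $Gw\subset PGL(2,\F_p)$. Here $w$ normalises $G$, $w^2\in G$, and $\det w=k$ up to squares. Put $D_k=\mat k001$.

\begin{thm}\label{caseC}
The Fricke elements among $h,gh,gh^p,h^k,gh^k$ and the group $\Gamma$ are given by a row of Table 3. No other pattern occurs. In particular VII.C and X.C of \cite{IT} are impossible.
\end{thm}

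\begin{center}
\begin{tabular}{|l|l|l|l|l|}\hline
Case & Fricke besides $g$ & $G$ & $w$ & $\tilde\Gamma$\\\hline
I.C & none & $\Delta$ & none & $p^2k-$\\
II.C & $h$ & $\Delta$ & $\mat0{-1}k0$ & $p^2k+p^2k$\\
IV.C & $gh^p$ & $\Delta$ & $D_k$, or $T$ if $p=2$ & $p^2k+k$, or $4k+k'$\\
IX.C & $gh$ \ ($p=2$) & $\Delta$ & $\mat1011$ & $4k\frac12+4k$\\\hline
III.C & $h^k$ & $\Delta^*$ & none & $p^2k+p^2$\\
V.C & $h^k,\ h,\ gh^p$ & $\Delta^*$ & $D_k$ & $p^2k+$\\
XI.C & $h^k,\ gh$ \ ($p=3$) & $\Delta^*$ & $\mat1k1{-k}$ & $\Gamma[9k{\sim}a]$\\\hline
VI.C & $gh^k$ & $L$ & none & $pk-$\\
XII.C & $gh^k,\ gh,\ gh^p$ & $L$ & $D_k$ & $pk+k$\\\hline
VIII.C & $h^k,\ gh^k$ \ ($p=2,3$) & $E$ & none & $pk|p-$\\
XIII.C & all \ ($p=2$) & $E$ & $T$ or $D_k$ & $2k|2+k$ or $2k|2+k'$\\
XIII.C & all \ ($p=3,5$) & $E$ & $D_k$ & $pk|p+$ or $pk\|p+$\\\hline
\end{tabular}

\smallskip Table 3.
\end{center}

\textbf{Proof.} The group $G$ is given by Theorem \ref{caseA}. If no $x_\lambda$ of order $pk$ with $\lambda$ primitive is Fricke, there is no $w$, and we obtain I.C, III.C, VI.C and VIII.C.

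Otherwise, as in Case A, these Fricke elements are those whose point lies in $O'=Gw\infty=wO$. The elements $gh^p,h,gh$ correspond to $\infty,0,-1$. The set $O'$ is a $G$-orbit of the same size as $O$. By Theorem \ref{formula}(ii), $Gw$ is stable under diagonal conjugation, so $O'$ is stable under scaling.

Suppose that $O'=O$. We may then take $w=\mat ab0d$. For odd $p$ the coset also contains $w'=\mat a{-b}0d$. The translation $w'w^{-1}\in G$ must be trivial, so $b=0$, and $w=D_k$ modulo $\Delta$. For $p=2$ the only other choice is $w=T$, which normalises $\Delta$ and $E$ but not $\Delta^*$ or $L$. This gives IV.C, V.C, XII.C and XIII.C.

Suppose that $O'$ is disjoint from $O$. Then $2|O|\le p+1$, so $G=\Delta$ or $\Delta^*$.
\begin{itemize}
\item If $O=\{\infty\}$, then $O'=\{0\}$, or else $p=2$ and $O'=\{1\}$. Since $w^2\in\Delta$, $w$ swaps $O$ and $O'$. This gives II.C and IX.C.
\item If $O=\{\infty,0\}$, then $O'=\F_p^*$, so $p=3$. The elements of $PGL(2,\F_3)=S_4$ that swap $O$ and $O'$ form two cosets of $\Delta^*$, one of each determinant. This gives XI.C.
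\end{itemize}

It remains to exclude VIII.C for $p=5$. There $\Gamma$ defines a five-fold cover of $X_0(k)$ with monodromy group $A_5$. Each of the two cusps contributes $4$ to the ramification, and each of the $\nu$ elliptic points contributes $2$. If $X_0(k)$ has genus $g_0$, the cover therefore has genus $5g_0+\nu$. This is positive, because $\nu=0$ implies $g_0=(k+1)/12$. That contradicts Theorem \ref{main}. \qed

\subsection{Cases D and E: Anomalous Classes}

Theorem \ref{main} gives the genus zero property and the fixing group for anomalous pairs as well. In Case E of \cite{IT}, $g$ is a power of $h$, so by (O) the group is conjugate to that of $T_h$. In Case D the groups are read off in \cite{IT} from a harmonic relation, which is quoted there from earlier work. We now prove that relation.

We use these facts from the tables of \cite{CN}. The anomalous classes of orders $3,6,21,39$ are $3|3$, $6|3$, $21|3+$ and $39|3+$. Those of order $4$ are $4|2-$ and $4|2+$, and their squares lie in different classes. Their Thompson series lie in $q^{-1}\Z[[q^p]]$, with $p=3$ and $p=2$ respectively. The twisted weights lie in $-\frac19+\frac13\Z$ for the Fricke class $3|3$, and in $\frac18+\frac14\Z$ for the two classes of order $4$. Powers of normal elements are normal.

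\begin{thm}\label{caseD}
Let $g=p+$ with $p=2$ or $3$, and let $h$ commute with $g$ and lie in one of the above classes for that $p$. Put $\mu=(1,0)$ and $\lambda=(0,1)$. Then for any coherent lifts
\[
f(\tau)^p=Z(p\mu,\lambda;p\tau)+\mathrm{const}.
\]
\end{thm}

\textbf{Proof.} We first show that each $g^bh$ is anomalous. It then has the same Thompson series as $h$, since it has the same order and the same $p$th power.

For $p=2$, let $W_\alpha$ contain the vacuum of $V_g$. The dual module $W_{-\alpha}$ also lies in $V_g$ and has the same character, so $2\alpha=0$. Thus $Q(\alpha+\delta)-Q(\delta)\in\frac12\Z$ for all $\delta\in D$. The weights of $V_{gh}$ and $V_h$ therefore agree modulo $\frac14$.

For $p=3$, take $\alpha,\delta\in D$ above $g$ and $y=h^k\in3|3$. Then $9Q(b\alpha+\delta)$ mod $3$ is an affine function of $b$. It takes the value $0$ if $g^by$ is normal and $-1$ otherwise. Since it omits a value, it is constant. So every $g^by$ is anomalous, and hence so is every $g^bh$.

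On $V_{g^p}=V^\natural$ we have $R_{p\lambda}(\nu)=\varepsilon(\nu)x_\nu$ for a character $\varepsilon$ of $\Z^2$. Applying (\ref{cov}) with $\mat10p1\in\Gamma_0(p)$ gives $Z(\lambda,p\lambda)=T_g$, so $\varepsilon(\lambda)=1$. Now (\ref{hecke}) and (\ref{monic}) give
\[
P_p(f(\tau))=Z(p\mu,\lambda;p\tau)+\varepsilon(\mu)\sum_{b=0}^{p-1}T_h\Big(\frac{\tau+b}p\Big).
\]
The last sum vanishes, because no exponent in $T_h$ is divisible by $p$. Finally, $P_2(X)=X^2-2c_1$ and $P_3(X)=X^3-3c_1X-3c_2$, where the $c_n$ are the coefficients of $F$. For $p=3$ we may compute $F$ at the cusp twisted by $x_{(k,3)}=y$. As $V_y$ has no states of weight $1+\frac19$, we get $c_1=0$. \qed

\medskip
The function $Z(p\mu,\lambda)$ is a GMF for the pair $g,h^p$. For $p=3$ it is a multiple of a transform of $T_{gh^3}$, and for $p=2$, $g\ne h^2$ it is given by Table 1. So $f$ is a $p$th root of a known hauptmodul, which is the description used in \cite[Section 4.4]{IT}. The exclusion noted there also follows. If $h^2$ and $gh^2$ were both of class $2+$, then $f^2$ would be a hauptmodul for a conjugate of $2|2-$. That group has one cusp and elliptic points of order $3$ only, so $f^2$ would have a zero of odd order in the upper half plane, which is absurd.

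\section{Conclusions}

The genus zero property of Generalised Moonshine follows from Monstrous Moonshine and orbifold modular invariance, by Lemma \ref{key} and the induction in Theorem \ref{main}. The argument is the same for rational and irrational functions, and for normal and anomalous classes. It also shows that the Fricke elements of $\langle g,h\rangle$, together with their vacuum phases, form a coset of a modular group. The fixing groups and class constraints of \cite{IT} are consequences of this one fact.

\section{Appendix A. Notation for Modular Groups}

Real matrices of positive determinant are identified with the M\"obius transformations they define. The subgroup $\Gamma_0^0(m,n)$ of $SL(2,\Z)$ consists of the matrices $\mat abcd$ with $m\mid c$ and $n\mid b$. We put $\Gamma_0(m)=\Gamma_0^0(m,1)$, with modular curve $X_0(m)$.

If $r$ divides $N$ and is prime to $N/r$, the integer matrices $\mat{ra}b{Nc}{rd}$ of determinant $r$ form a coset $W_r$ of $\Gamma_0(N)$, called an Atkin-Lehner involution. The same symbol is used for any member of the coset. Distinct cosets carry inequivalent cusps of $\Gamma_0(N)$ to $\infty$. For $k=1$ or $k$ prime, $\Gamma_0(k)+$ denotes $\Gamma_0(k)\cup W_k$.

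The names in the last columns of Tables 1--3 follow \cite{CN,IT}. They serve only for comparison, since each group is fully specified by the preceding columns.

\end{document}
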